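\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\inte}{\int_{\mathbb{R}^2}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Concentration of ground states of attractive Gross-Pitaevskii equations with multi-well potentials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the ground states of the attractive Gross-Pitaevskii (GP) equation in $\R^2$ when the trapping potential vanishes on an open set. Guo, Wang, Zeng and Zhou proved that, as the interaction strength $a$ tends to its critical value $a^*$, the ground states collapse at the center of a largest disc on which the potential vanishes, and they found the sharp energy asymptotics and blow-up rate. We give a short proof of this theorem. Testing the equation against a single Yukawa potential yields a weighted bound on the mass. This bound determines the energy and the blow-up rate without any blow-up analysis, and it also locates the peak. No pointwise lower bound on the tail of the ground states is needed.
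\end{abstract}

\section{Introduction}

The subject of this paper is the stationary Gross-Pitaevskii (GP) equation
\begin{equation}\label{GP}
-\Delta u+V(x)u=\mu u+au^3\quad\text{in }\ \R^2 .
\end{equation}
It describes a Bose-Einstein condensate in a trap $V$, with chemical potential $\mu$ and attractive interactions of strength $a>0$, see \cite{D}. Its ground states of unit mass are the minimizers of
\begin{equation}\label{min}
e(a):=\inf\Big\{E_a(u):\ u\in H^1(\R^2),\ \inte Vu^2dx<\infty,\ \inte u^2dx=1\Big\},
\end{equation}
where
\[
E_a(u):=\inte\big(|\nabla u|^2+Vu^2\big)dx-\frac a2\inte u^4dx .
\]
Our standing assumption on the trap is
\begin{itemize}
\item[$(V_1)$] $V\in C^\alpha_{loc}(\R^2)$ for some $\alpha\in(0,1)$, $\ \min V=0$, and $V(x)\to\infty$ as $|x|\to\infty$.
\end{itemize}
Let $Q$ be the positive radial solution of
\begin{equation}\label{Q}
-\Delta Q+Q=Q^3,\qquad Q\in H^1(\R^2),
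\end{equation}
and put $a^*:=\|Q\|_2^2$. By \cite[Theorem 1]{GS}, problem (\ref{min}) has a minimizer for every $a\in(0,a^*)$. Taking its absolute value gives a nonnegative one.

The way in which the minimizers collapse as $a\nearrow a^*$ depends on the zero set of $V$. Isolated zeros of power type were treated in \cite{GS}, and a circle of zeros in \cite{GZZ}. In both cases the blow-up rate is a power of $a^*-a$. Guo, Wang, Zeng and Zhou \cite{GWZZ} discovered that the rate is logarithmic when $V$ vanishes on a union of domains. We state their theorem in terms of
\begin{equation}\label{rho}
\rho(x):=\dist\big(x,\{V>0\}\big),\qquad R:=\max_{\R^2}\rho .
\end{equation}
The function $\rho$ is $1$-Lipschitz and has compact support, and $R$ is the radius of a largest disc on which $V$ vanishes. We write $f\approx g$ if $f/g\to1$ as $a\nearrow a^*$.

\begin{thm}\label{main}
Assume $(V_1)$ and $R>0$. For each $a\in(0,a^*)$, let $u_a$ be any nonnegative minimizer of (\ref{min}).
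\begin{itemize}
\item[\rm(i)] As $a\nearrow a^*$,
\begin{equation}\label{energy}
e(a)\approx\frac{1}{4R^2a^*}\,(a^*-a)\,|\ln(a^*-a)|^2 .
\end{equation}
\item[\rm(ii)] For $a$ close to $a^*$, the function $u_a$ has exactly one local maximum point $z_a$, and $u_a(z_a)=\max u_a$. As $a\nearrow a^*$, we have $\rho(z_a)\to R$ and
\begin{equation}\label{profile}
\frac{2R}{|\ln(a^*-a)|}\,u_a\Big(z_a+\frac{2R}{|\ln(a^*-a)|}\,x\Big)\to\frac{Q(x)}{\sqrt{a^*}}\quad\text{strongly in }\ H^1(\R^2).
\end{equation}
\end{itemize}
\end{thm}

The formulation in \cite[Theorem 1.3]{GWZZ} concerns finitely many wells:
\begin{itemize}
\item[$(V_2)$] $\{V=0\}=\bar\Omega$, where $\Omega=\Omega_1\cup\dots\cup\Omega_m$ is the interior of $\{V=0\}$ and the $\Omega_i$ are disjoint bounded domains.
\end{itemize}
Let $R_i$ be the inradius of $\Omega_i$. Under $(V_2)$ the closure of $\{V>0\}$ is $\R^2\setminus\Omega$. Hence $\rho=\dist(\cdot,\partial\Omega_i)$ in $\Omega_i$, and $\rho=0$ outside $\Omega$. Since $\bar\Omega$ is compact, Theorem \ref{main} gives that formulation at once.

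\begin{cor}\label{cor}
Assume $(V_1)$ and $(V_2)$. Then (\ref{energy}) and (\ref{profile}) hold with $R=\max_iR_i$. Every sequence $a_k\nearrow a^*$ has a subsequence along which the unique maximum points $z_{a_k}$ converge to a point of some $\Omega_{i_0}$, and $\dist(z_{a_k},\partial\Omega_{i_0})\to R_{i_0}=R$.
\end{cor}

\begin{rem}
The requirement that $\Omega$ be the whole interior of $\{V=0\}$ is tacit in \cite{GWZZ}, where the proof needs discs that cross $\partial\Omega$ to meet $\{V>0\}$. Without it $R$ would not be determined by $V$. For $V=(|x|-1)_+$ one could take for $\Omega$ either the unit disc or the punctured unit disc, whose inradii are $1$ and $1/2$. Theorem \ref{main} applies to every potential considered in \cite[Theorem 1.3]{GWZZ}, however its wells are described.
\end{rem}

The proof in \cite{GWZZ} combines an upper bound for $e(a)$ with three further stages. The first is a general blow-up theorem at an unknown scale, which uses the non-attainment of $e(a^*)$ and De Giorgi-Nash-Moser estimates. The second is a pointwise exponential lower bound for the rescaled minimizers, which uses the weak Harnack inequality, a barrier and the comparison principle. In the third, the resulting energy bound is optimized and the scale is identified by two contradiction arguments. Later work on related problems offers shortcuts within this scheme. Blow-up limits can be obtained from the compactness of optimizing sequences for the Gagliardo-Nirenberg inequality \cite{LNR,Ph}, and Yu, Tang and Zhang \cite[Lemma 2.4]{YTZ} prove a tail bound of the same kind with a simpler barrier. That barrier still has to be anchored on a known blow-up limit.

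Our argument starts instead from one integral inequality. With $\lambda^2=1+\frac a2\int u_a^4\,dx$, it reads
\begin{equation}\label{idea}
\inte u_a^2\,e^{-\lambda(\rho(x)+\sigma)}dx\le C_\sigma\sqrt{e(a)}\qquad\text{for every }\ \sigma\in(0,1).
\end{equation}
We obtain it by testing (\ref{GP}) against a cut-off Yukawa potential generated by $V$ itself. Because $u_a$ has unit mass and $\rho\le R$, inequality (\ref{idea}) and the upper bound for $e(a)$ give the blow-up rate and (\ref{energy}) in a few lines. Applied near a maximum point, the same inequality shows that $\rho(z_a)\to R$. Only then do we pass to a limit. By that time the scale is explicit and $V$ has disappeared from the rescaled equation, so the limit is routine. In particular, the tail estimate is not needed at all, and part (i) requires no blow-up analysis.

Several ingredients are borrowed. The trial function is a truncation of $Q$, as in \cite{GS,GWZZ}. The identification of the profile and the uniqueness of the peak follow the pattern of \cite{NT,GWZZ}. Testing a nonnegative solution against a well-chosen positive function is a classical device, see e.g.\ \cite{MP}. The link between the decay of solutions of $\Delta\Phi=\lambda^2\Phi$ and the distance function goes back to Varadhan \cite{Va}. A linear problem of this type also underlies the theorem of Ni and Wei \cite{NW} on spikes of singularly perturbed Dirichlet problems, of which del Pino and Felmer \cite{DF} gave a short proof; see \cite{LW} for potentials vanishing on a domain. The contribution here is inequality (\ref{idea}) and the reversal of the order of the argument that it permits.

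Section \ref{sec2} contains the energy estimates, including (\ref{idea}), and the proof of Theorem \ref{main}(i). Section \ref{sec3} treats the concentration behavior and proves Theorem \ref{main}(ii). No result of \cite{GWZZ} is used.

\section{Energy estimates under multi-well potentials}\label{sec2}

We first list the known facts on which we rely, besides the existence of minimizers and textbook elliptic theory \cite{GT}. By \cite{GNN,K}, every positive $H^1$ solution of (\ref{Q}) is a translate of $Q$, the origin is the only critical point of $Q$ and is its maximum point, and
\begin{equation}\label{decay}
Q(x)+|\nabla Q(x)|=O\big(|x|^{-1/2}e^{-|x|}\big)\quad\text{as }\ |x|\to\infty .
\end{equation}
By \cite{W}, the Gagliardo-Nirenberg inequality
\begin{equation}\label{GN}
\frac{a^*}{2}\inte v^4dx\le\inte|\nabla v|^2dx\inte v^2dx,\qquad v\in H^1(\R^2),
\end{equation}
holds, and the function $q:=Q/\sqrt{a^*}$ satisfies
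\begin{equation}\label{id}
\inte q^2dx=\inte|\nabla q|^2dx=\frac{a^*}{2}\inte q^4dx=1 .
\end{equation}

From now on $V$ is as in Theorem \ref{main} and $a$ is close to $a^*$. Positive constants $c$ and $C$ depend neither on $a$ nor on the choice of $u_a$. We abbreviate
\[
u:=u_a,\qquad \ell:=-\ln(a^*-a),\qquad \lambda:=\Big(1+\frac a2\inte u^4dx\Big)^{1/2}\ge1 .
\]
The minimizer $u$ is a weak solution of (\ref{GP}). Testing with $u$ gives $\mu=e(a)+1-\lambda^2$, so that
\begin{equation}\label{EL}
(-\Delta+V+\lambda^2)u=\big(1+e(a)\big)u+au^3 .
\end{equation}
Moreover, (\ref{GN}) gives
\begin{equation}\label{low}
e(a)\ge\frac{a^*-a}{a}\,(\lambda^2-1)+\inte Vu^2dx .
\end{equation}

\begin{lem}\label{upper}
As $a\nearrow a^*$,
\[
e(a)\le\frac{1+o(1)}{4R^2a^*}\,\ell^2e^{-\ell}.
\]
\end{lem}

\noindent\textbf{Proof.} For large $T$, let $\phi(x):=\min\{1,(T-|x|)_+\}\,q(x)$. Then $\phi=q$ in $B_{T-1}(0)$, and $\phi\le q$, $|\nabla\phi|\le q+|\nabla q|$ everywhere. By (\ref{decay}), replacing $q$ with $\phi$ changes each integral in (\ref{id}) by $O(e^{-2T})$. Choose $x_*$ with $\rho(x_*)=R$, and set
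\[
v(x):=\frac{T}{R\|\phi\|_2}\,\phi\Big(\frac TR(x-x_*)\Big).
\]
This function has unit mass and vanishes outside $B_R(x_*)$, so $Vv\equiv0$. Therefore
\[
e(a)\le E_a(v)=\frac{T^2}{R^2}\Big(\frac{a^*-a}{a^*}+O(e^{-2T})\Big).
\]
Take $2T=\ell+\ln\ell$, so that $e^{-2T}=(a^*-a)/\ell$. \qed

\medskip
In particular $e(a)\to0$, and we may assume $e(a)\le1$ and $a\ge a^*/2$. The next lemma is the main step.

\begin{lem}\label{key}
For every $\sigma\in(0,1)$ there is a constant $C_\sigma$ such that
\[
\inte u^2e^{-\lambda(\rho(x)+\sigma)}dx\le C_\sigma\sqrt{e(a)} .
\]
\end{lem}

\noindent\textbf{Proof.} Let $K$ be the compact set $\{V\le1\}$. By (\ref{low}), the integral over $\R^2\setminus K$ is at most $\int Vu^2dx\le e(a)\le\sqrt{e(a)}$. To estimate the integral over $K$, fix $\chi\in C_c^\infty(\R^2)$ with $0\le\chi\le1$ and $\chi(x)=1$ whenever $\dist(x,K)\le R+1$. Define
\[
\Phi:=(-\Delta+\lambda^2)^{-1}(\chi V)=G*(\chi V),\qquad G(x)=\frac1{2\pi}\int_0^\infty e^{-\lambda|x|\cosh s}ds .
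\]
Here $G$ is the Yukawa potential in the plane (put $t=|x|e^s/(2\lambda)$ in the formula of \cite[Theorem 6.23]{LL}). We have $0\le\Phi\in H^2(\R^2)$. Since $\lambda\ge1$, Plancherel's theorem gives $\|\Phi\|_{H^1}\le\|\chi V\|_2$.

We test (\ref{EL}) against $\chi\Phi$. The right side of (\ref{EL}) is at least $u+au^3\ge2\sqrt a\,u^2$, so
\[
2\sqrt a\int_Ku^2\Phi\,dx\le\inte u\,\big(\chi^2V+\chi V\Phi-2\nabla\chi\cdot\nabla\Phi-\Phi\Delta\chi\big)dx .
\]
Now $V$ is bounded on the support of $\chi$, and $V\ge1$ wherever a derivative of $\chi$ is nonzero. Thus $\chi V+|\nabla\chi|+|\Delta\chi|\le C\sqrt V$, and the expression in parentheses is at most $C\sqrt V(\chi+\Phi+|\nabla\Phi|)$. The Cauchy-Schwarz inequality and (\ref{low}) yield
\begin{equation}\label{tested}
\int_Ku^2\Phi\,dx\le C\Big(\inte Vu^2dx\Big)^{1/2}\le C\sqrt{e(a)} .
\end{equation}

It remains to bound $\Phi$ from below on $K$. Define $s_\sigma>0$ by $(R+1)(\cosh s_\sigma-1)=\sigma/2$. Keeping only $s\le s_\sigma$ in the formula for $G$, we see that
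\[
G(x)\ge\frac{s_\sigma}{2\pi}\,e^{-\lambda(|x|+\sigma/2)}\quad\text{for }\ |x|\le R+1 .
\]
Consequently,
\[
\Phi(x)\ge\frac{s_\sigma}{2\pi}\,e^{-\lambda(\rho(x)+\sigma)}\int_{|y-x|<\rho(x)+\sigma/2}V(y)\,dy\quad\text{for }\ x\in K .
\]
The last integral is independent of $a$, continuous in $x$, and positive by the definition of $\rho$. It therefore has a positive minimum on $K$, and the lemma follows from (\ref{tested}). \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{main}(i).} Lemmas \ref{upper} and \ref{key} give
\begin{equation}\label{mass}
\inte u^2e^{-\lambda(\rho(x)+\sigma)}dx\le C_\sigma\,\ell\,e^{-\ell/2}.
\end{equation}
The left side is at least $e^{-\lambda(R+\sigma)}$, because $\rho\le R$ and $\|u\|_2=1$. Taking logarithms, and letting $a\nearrow a^*$ and then $\sigma\to0$, we get $\lambda\ge(1-o(1))\,\ell/(2R)$. Together with (\ref{low}) and Lemma \ref{upper}, this shows that
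\[
\frac{1-o(1)}{4R^2}\,\ell^2\le\lambda^2-1\le\frac{a\,e(a)}{a^*-a}\le\frac{1+o(1)}{4R^2}\,\ell^2 .
\]
This proves (\ref{energy}), and also
\begin{equation}\label{rate}
\lambda\approx\frac{\ell}{2R}.
\end{equation}
\qed

\section{Concentration behavior of the minimizers}\label{sec3}

In this section we rescale at the explicit length $\eps:=2R/\ell$. Since $V\in C^\alpha_{loc}(\R^2)$, elliptic regularity gives $u\in C^2(\R^2)$. For $z\in\R^2$, let
\[
w(x):=\eps\,u(z+\eps x).
\]
By (\ref{EL}) and (\ref{rate}),
\begin{equation}\label{weq}
-\Delta w+\big(\beta+\eps^2V(z+\eps x)\big)w=aw^3,\qquad \beta:=\eps^2\big(\lambda^2-1-e(a)\big)\to1 .
\end{equation}
Since $0\le\int Vu^2dx\le e(a)\to0$, we also have
\begin{equation}\label{norms}
\inte w^2dx=1,\qquad \inte|\nabla w|^2dx=\eps^2\Big(\lambda^2-1+e(a)-\inte Vu^2dx\Big)\to1 .
\end{equation}

\begin{lem}\label{peak}
There are constants $c,C>0$, independent of $z$, such that
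\begin{itemize}
\item[\rm(i)] $w(x)\le C\|w\|_{L^2(B_1(x))}$ for every $x\in\R^2$;
\item[\rm(ii)] $w(\xi)\ge c$ and $\|w\|_{L^2(B_1(\xi))}\ge c$ at every local maximum point $\xi$ of $w$.
\end{itemize}
\end{lem}

\noindent\textbf{Proof.} By (\ref{weq}), $-\Delta w\le aw^3$. For $0<r<1$, Green's formula on $B_r(x)$ therefore gives
\[
w(x)\le\frac1{2\pi r}\int_{\partial B_r(x)}w\,dS+\frac a{2\pi}\int_{B_1(x)}w^3(y)\ln\frac1{|x-y|}\,dy .
\]
Multiply by $2r$, integrate over $r\in(0,1)$, and apply H\"older's inequality with exponents $2,4,4$ to the last term. The result is
\[
w(x)\le C\big(1+\|w\|_8^2\big)\|w\|_{L^2(B_1(x))},
\]
and $\|w\|_8\le C$ by (\ref{norms}) and Sobolev's inequality. This proves (i). At a local maximum point $\xi$, we have $\Delta w(\xi)\le0$. Also $w(\xi)>0$, since otherwise $w$ would vanish near $\xi$, and hence everywhere by the strong maximum principle. So (\ref{weq}) gives $aw^2(\xi)\ge\beta$, and (ii) follows from (i). \qed

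\medskip
\noindent\textbf{Proof of Theorem \ref{main}(ii).} By Lemma \ref{peak}(i), $w\le C$ and $w(x)\to0$ as $|x|\to\infty$. Hence $u$ attains its maximum. From now on, let $z=z_a$ be any local maximum point of $u$.

\smallskip
\emph{Location.} Lemma \ref{peak}(ii) with $\xi=0$ says that $\int_{B_\eps(z_a)}u^2dx\ge c^2$. Since $\rho\le\rho(z_a)+\eps$ on $B_\eps(z_a)$, inequality (\ref{mass}) gives
\[
c^2e^{-\lambda(\rho(z_a)+\eps+\sigma)}\le C_\sigma\,\ell\,e^{-\ell/2}.
\]
Taking logarithms and using (\ref{rate}), we obtain $\liminf\rho(z_a)\ge R-\sigma$ for every $\sigma\in(0,1)$. Thus $\rho(z_a)\to R$.

\smallskip
\emph{Profile.} It follows that $V=0$ on $B_{R/2}(z_a)$ for $a$ close to $a^*$, so that
\[
-\Delta w+\beta w=aw^3\quad\text{for }\ |x|<\frac R{2\eps}.
\]
As $0\le w\le C$, the interior gradient and Schauder estimates for the Laplacian apply uniformly. By these and (\ref{norms}), every sequence $a_k\nearrow a^*$ has a subsequence along which $w\to w_0$ in $C^2_{loc}(\R^2)$ and weakly in $H^1(\R^2)$. The limit satisfies
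\[
-\Delta w_0+w_0=a^*w_0^3,\qquad w_0\ge0,\qquad w_0(0)\ge c,\qquad\nabla w_0(0)=0 .
\]
By the strong maximum principle $w_0>0$, so $w_0$ is a translate of $q$. Since $\nabla w_0(0)=0$, in fact $w_0=q$. By (\ref{id}) and (\ref{norms}), $\|w\|_{H^1}\to\|q\|_{H^1}$, so the convergence in $H^1(\R^2)$ is strong. The limit does not depend on the sequence, and hence
\begin{equation}\label{conv}
w\to q\quad\text{in }\ H^1(\R^2)\ \text{ and in }\ C^2_{loc}(\R^2)\quad\text{as }\ a\nearrow a^* .
\end{equation}
This contains (\ref{profile}).

\smallskip
\emph{Uniqueness of the peak.} Suppose that, along a sequence $a_k\nearrow a^*$, the function $w=w_k$ has a local maximum point $\xi_k\ne0$. By Lemma \ref{peak}(ii) and the $L^2$ convergence in (\ref{conv}), the sequence $\{\xi_k\}$ is bounded. Its limit points are critical points of $q$, so $\xi_k\to0$. On the other hand, (\ref{id}) gives $Q(0)^2\ge\int Q^4dx/\int Q^2dx=2$. By radial symmetry and (\ref{Q}), the Hessian
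\[
D^2Q(0)=\tfrac12\big(Q(0)-Q(0)^3\big)I
\]
is negative definite. By (\ref{conv}), $w_k$ is then strictly concave on a fixed disc about the origin for large $k$. It cannot have the two critical points $0$ and $\xi_k$ in that disc. This contradiction shows that $z_a$ is the only local maximum point of $u_a$ for $a$ close to $a^*$, and completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{D} F. Dalfovo, S. Giorgini, L. P. Pitaevskii and S. Stringari, Theory of Bose-Einstein condensation in trapped gases, Rev. Modern Phys. {\bf 71} (1999), 463--512.

\bibitem{DF} M. del Pino and P. Felmer, Spike-layered solutions of singularly perturbed elliptic problems in a degenerate setting, Indiana Univ. Math. J. {\bf 48} (1999), 883--898.

\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$, Adv. in Math. Suppl. Stud. {\bf 7A} (1981), 369--402.

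\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\em Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{GS} Y. J. Guo and R. Seiringer, On the mass concentration for Bose-Einstein condensates with attractive interactions, Lett. Math. Phys. {\bf 104} (2014), 141--156.

\bibitem{GWZZ} Y. J. Guo, Z.-Q. Wang, X. Y. Zeng and H. S. Zhou, Properties of ground states of attractive Gross-Pitaevskii equations with multi-well potentials, Nonlinearity {\bf 31} (2018), 957--979. Statement numbers and the description of the proof refer to arXiv:1502.01839.

\bibitem{GZZ} Y. J. Guo, X. Y. Zeng and H. S. Zhou, Energy estimates and symmetry breaking in attractive Bose-Einstein condensates with ring-shaped potentials, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 33} (2016), 809--828.

\bibitem{K} M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, Arch. Rational Mech. Anal. {\bf 105} (1989), 243--266.

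\bibitem{LNR} M. Lewin, P. T. Nam and N. Rougerie, Blow-up profile of rotating 2D focusing Bose gases, arXiv:1802.01854.

\bibitem{LL} E. H. Lieb and M. Loss, {\em Analysis}, second edition, Graduate Studies in Math. {\bf 14}, Amer. Math. Soc., 2001.

\bibitem{LW} G. Z. Lu and J. C. Wei, On nonlinear Schr\"odinger equations with totally degenerate potentials, C. R. Acad. Sci. Paris {\bf 326} (1998), 691--696.

\bibitem{MP} E. Mitidieri and S. I. Pohozaev, A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities, Proc. Steklov Inst. Math. {\bf 234} (2001), 1--362.

\bibitem{NT} W.-M. Ni and I. Takagi, On the shape of least-energy solutions to a semilinear Neumann problem, Comm. Pure Appl. Math. {\bf 44} (1991), 819--851.

\bibitem{NW} W.-M. Ni and J. C. Wei, On the location and profile of spike-layer solutions to singularly perturbed semilinear Dirichlet problems, Comm. Pure Appl. Math. {\bf 48} (1995), 731--768.

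\bibitem{Ph} T. V. Phan, Blow-up profile of Bose-Einstein condensate with singular potentials, arXiv:1707.07865.

\bibitem{Va} S. R. S. Varadhan, On the behavior of the fundamental solution of the heat equation with variable coefficients, Comm. Pure Appl. Math. {\bf 20} (1967), 431--455.

\bibitem{W} M. I. Weinstein, Nonlinear Schr\"odinger equations and sharp interpolation estimates, Comm. Math. Phys. {\bf 87} (1983), 567--576.

\bibitem{YTZ} S. Yu, C.-L. Tang and Z. Zhang, On the location of mass concentration for attractive Bose-Einstein condensates with a ring-shaped potential in bounded domains, arXiv:2610.21994.

\end{thebibliography}
\end{document}
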